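\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ktau}{\boldsymbol\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Spectrum of Kendall's Tau without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

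\begin{abstract}
We study the empirical spectral distribution of Kendall's rank correlation matrix for $n$ i.i.d.\ observations from an arbitrary distribution on $\R^p$. We give a deterministic approximation and one moment condition that is necessary and sufficient for its validity when $p=O(n)$, and sufficient when $p=o(n^2)$. The approximation holds for every elliptical distribution. Among distributions with identity Kendall matrix, we characterize those for which the limit is the affine Mar\v{c}enko-Pastur law of Bandeira, Lodhia and Rigollet. We also treat the regime $p\asymp n^2$.
\end{abstract}

\section{Introduction}

Rank correlations are a standard way to measure dependence in heavy-tailed data. Kendall's $\tau$ is especially useful for elliptical distributions and their monotone marginal transformations, where it replaces Pearson's correlation as the input of principal component analysis \cite{HanLiu14}. In high dimension the eigenvalues of a sample correlation matrix are far from those of its mean, and one needs to know where they lie instead.

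Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\R^p$ and put $N=\binom n2$. Kendall's matrix is
\[
\ktau=\frac1N\sum_{1\le i<j\le n}A_{ij}A_{ij}^\top,\qquad A_{ij}=\sign(X_i-X_j),
\]
where the sign is taken entrywise and $\sign(0)=0$. Let $\hat\mu$ be its empirical spectral distribution, and let $Y_\gamma$ follow the standard Mar\v{c}enko-Pastur law with parameter $\gamma$. Bandeira, Lodhia and Rigollet \cite{BLR17} proved that $\hat\mu$ converges to the law of $\frac23Y_\gamma+\frac13$ when $p/n\to\gamma$ and the coordinates are independent and have densities. Still with independent coordinates, later work covers the largest eigenvalue \cite{Bao19}, linear statistics \cite{LWL21}, ties \cite{DFH25} and other kernels \cite{BE25}. Bousseyroux, Espana and Smerlak \cite{BES26} found the limit $\frac13Y_\gamma$ when $p/N\to\gamma$.

The closest result for dependent coordinates is due to Li, Wang and Wang \cite{LWW23}. They assume that $p/n$ converges, that $\|\E\ktau\|$ is bounded, and that $\langle A_{12},A_{13}\rangle$ and all bounded quadratic forms in $\E[A_{12}|X_1]$ have variance $o(p^2)$. This covers Gaussian data with bounded correlation matrix, but not the multivariate $t$ distribution. Scale mixtures were recently treated for Spearman's matrix in \cite{BBES26}. Concentration of quadratic forms is also the usual hypothesis for sample covariance matrices \cite{BaiZho08}, and Yaskov \cite{Yas16} showed that it is equivalent to the Mar\v{c}enko-Pastur law holding for all projections of an isotropic vector (see \cite{Xie26} for a radial version).

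Our main theorem makes no assumption on the law of $X_1$, which may depend on $n$. It is stated in terms of the matrices
\[
H_i=\E[A_{ij}A_{ij}^\top|X_i]\ \ (j\ne i),\qquad K=\E H_1=\E\ktau,\qquad R=(I+K)^{-1}.
\]
We will see in Lemmas~\ref{lem:fix} and~\ref{lem:nu} that for $t>\|K\|$ the equation
\begin{equation}\label{eq:main}
Q^{-1}=tI-K+2\,\E\Big[H_1\Big(I+\frac2nQH_1\Big)^{-1}\Big]
\end{equation}
has a unique positive definite solution $Q(t)$, and that there is a unique probability measure $\nu_n$ on $[-\|K\|,\infty)$ with $\int(x+t)^{-1}d\nu_n(x)=\frac1p\Tr Q(t)$ for all such $t$. Let $L$ denote the L\'evy distance and set
\[
\delta_n=\frac1{pn^2}\,\E\big[(\Tr H_1RH_2R)^2\big].
\]

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be i.i.d.\ with any distribution on $\R^p$, and let $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $p=o(n^2)$ and $\delta_n\to0$, then $L(\hat\mu,\nu_n)\to0$ almost surely.
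\item If $p=O(n)$ and $L(\hat\mu,\nu_n)\to0$ in probability, then $\delta_n\to0$.
\end{enumerate}
\end{theorem}

Call $X$ \emph{transelliptical} if $X(k)=f_k(\langle v_k,S\rangle)$, where $S$ is a rotation-invariant random vector in some Euclidean space, the $v_k$ are unit vectors and the $f_k$ are strictly increasing. No condition is needed on the scatter matrix or on the radial law.

\begin{corollary}\label{cor:ell}
If $X_1$ is transelliptical and $p=o(n^2)$, then $L(\hat\mu,\nu_n)\to0$ almost surely.
\end{corollary}

Next we determine exactly when the limit of \cite{BLR17} arises, among distributions whose population Kendall matrix is the identity.

\begin{theorem}\label{thm:mp}
Suppose that $K=I$ and $p/n\to\gamma\in(0,\infty)$, and put $h_i=H_i/p$. Then $\hat\mu$ converges to the law of $\frac23Y_\gamma+\frac13$, in probability or equivalently almost surely, if and only if
\begin{equation}\label{eq:three}
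\E\big\|h_1^2-\tfrac13h_1\big\|_\F^2\to0,\qquad \frac1p\big\|p\,\E h_1^2-\tfrac19I\big\|_\F^2\to0,\qquad p\,\E\big[(\Tr h_1h_2)^2\big]\to0 .
\end{equation}
\end{theorem}

When $p\asymp n^2$ a different equation takes over. Put
\[
U_i=\E[A_{ij}|X_i],\qquad \bar A_{ij}=A_{ij}-U_i+U_j,\qquad \bar K=\E[\bar A_{12}\bar A_{12}^\top],
\]
and define $\bar\nu_n$ on $[0,\infty)$ as above from the equation
\[
Q^{-1}=tI+\E\bigg[\frac{\bar A_{12}\bar A_{12}^\top}{1+\bar A_{12}^\top Q\bar A_{12}/N}\bigg],\qquad t>0 .
\]

\begin{theorem}\label{thm:quad}
Suppose that $p\asymp n^2$ and $\E\langle\bar A_{12},\bar A_{13}\rangle^2=o(pn)$. Then $L(\hat\mu,\bar\nu_n)\to0$, in probability or equivalently almost surely, if and only if
$\E\langle\bar A_{12},(I+\bar K)^{-1}\bar A_{34}\rangle^4=o(p^3)$.
\end{theorem}

These results show how much independence the theorems of \cite{BLR17} and \cite{BES26} need.

\begin{corollary}\label{cor:pair}
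Suppose that the coordinates of $X_1$ are pairwise independent and have no atoms. Let $\gamma\in(0,\infty)$. The following hold for almost sure convergence and for convergence in probability.
\begin{enumerate}[label=(\alph*)]
\item If $p/n\to\gamma$, then $\hat\mu$ converges to the law of $\frac23Y_\gamma+\frac13$ if and only if $\E\langle U_1,U_2\rangle^4=o(p^3)$.
\item If $n\ll p\ll n^2$, then $\hat\mu$ converges to the point mass at $\frac13$.
\item If $p/N\to\gamma$, then $\hat\mu$ converges to the law of $\frac13Y_\gamma$ if and only if $\E\langle\bar A_{12},\bar A_{34}\rangle^4=o(p^3)$.
\end{enumerate}
The conditions in (a) and (c) hold for $4$-wise independent coordinates. Both fail for some $3$-wise independent uniform coordinates.
\end{corollary}

The threshold between $3$ and $4$ is known for sample covariance matrices built from linear codes \cite{XiaXio14}, and our counterexample adapts the Reed--Muller example from that literature. Section~\ref{sec:cor} also shows that the range $p=o(n^2)$ in Corollary~\ref{cor:ell} is optimal, and that Theorem~\ref{thm:main}(ii) is false for $n\ll p\ll n^2$. We do not describe the spectrum when the moment conditions fail, and we do not remove the side condition of Theorem~\ref{thm:quad}.

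The proof rests on an interpolation for the log-determinant, in the spirit of Guerra's sum rules \cite{Gue03} and of their adaptive version \cite{BarMac19}. Its remainder has a sign, which is why it gives necessity as well as sufficiency. In the language of free probability, $\nu_n$ comes from an operator-valued compound Poisson element \cite{Spe98}, but we do not use that theory.

\medskip\noindent\textsc{Notation:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms, $\preceq$ for the positive semidefinite order and $\otimes$ for the Kronecker product. The empirical spectral distribution of $M$ is $\mu_M$. Constants $C$ do not depend on $n$. We work with a distance $\dd$, equivalent to $L$, that is defined in the appendix.

\section{Kendall's Tau}

The arguments of \cite{BLR17,LWW23} apply Hoeffding's decomposition \cite{Hoe48} to the \emph{vectors} $A_{ij}$, and replace $\ktau$ by $\bar K+\frac2n\sum_iU_iU_i^\top$. This replacement is not valid in general. Take $X_i=s_i\epsilon_i$, where $\epsilon_i$ is uniform on $\{\pm1\}^p$ and $s_i>0$ is independent of it and has a continuous law. Then $A_{ij}=\epsilon_i$ whenever $s_i>s_j$, so $\ktau$ has rank less than $n$, whereas $\bar K=I/3$. We therefore decompose the \emph{matrices} $A_{ij}A_{ij}^\top$, which requires no hypothesis.

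\begin{lemma}\label{lem:hajek}
Let $M=\frac2n\sum_iH_i-K$. Then $\dd(\E\hat\mu,\E\mu_M)\le\sqrt{p/N}$. Moreover $\dd(\hat\mu,\E\hat\mu)\to0$ almost surely, for any $p=p(n)$.
\end{lemma}
\begin{proof}
We have $\ktau-M=\frac1N\sum_{i<j}(A_{ij}A_{ij}^\top-H_i-H_j+K)$. The summands are orthogonal for the inner product $\E\Tr(VV')$, and each is an orthogonal projection of $A_{ij}A_{ij}^\top$. Hence $\E\|\ktau-M\|_\F^2\le p^2/N$, and \eqref{eq:pert} gives the first claim.

Changing one observation changes $\ktau$ by at most $2(n-1)p/N=4p/n$ in trace norm. For $1$-Lipschitz $f$, it thus changes $\int f\,d\hat\mu$ by at most $4/n$, and McDiarmid's inequality gives $\p(|\int f\,d(\hat\mu-\E\hat\mu)|>x)\le2e^{-nx^2/8}$. All these measures live on $[0,\infty)$ and have mean at most $1$, so they form a tight family. Apply the Borel--Cantelli lemma to a countable convergence-determining set of functions $f$.
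\end{proof}

The matrices $H_i$ are i.i.d., positive semidefinite, and have trace at most $p$. The quantity $\delta_n$ measures how often two of them overlap substantially. For sparse vectors such collisions are known to change the spectrum, and Theorem~\ref{thm:main} says that they are the only obstruction.

To illustrate, let $X_1=sZ$, where $Z\sim\mathcal N(0,I)$ and $s>0$ is independent of $Z$ with a fixed law $\rho$. This includes the spherical $t$ distributions. Let $p/n\to\gamma$. Here $K=I$, and $Q(t)=m_nI$ by uniqueness and invariance under signed permutations. Since $\Tr h_1=1$, equation \eqref{eq:main} reads
\[
1/m_n=t+1-4\tfrac pn\,m_n\,\E\Tr\big[h_1^2(I+2\tfrac pn\,m_nh_1)^{-1}\big].
\]
Up to a diagonal matrix of Frobenius norm at most $p^{-1/2}$, we have $h_1=\frac1p\int g_rg_r^\top d\rho(r)$, where $g_r(k)=2\Phi(X_1(k)/r)-1$ and $\Phi$ is the normal distribution function. The nonzero eigenvalues of this integral are those of the kernel $\langle g_r,g_{r'}\rangle/p$ on $L^2(\rho)$. By the law of large numbers, this kernel converges in Hilbert--Schmidt norm to
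\[
(r,r')\mapsto\frac2\pi\arcsin\frac{s^2}{\sqrt{(s^2+r^2)(s^2+r'^2)}},
\]
whose eigenvalues we call $\lambda_j(s)$. By Corollary~\ref{cor:ell}, $\hat\mu$ converges to the law whose transform $m=\int(x+t)^{-1}$, for $t>1$, solves
\[
\frac1m=t+1-4\gamma m\,\E\sum_j\frac{\lambda_j(s)^2}{1+2\gamma m\lambda_j(s)} .
\]
The positive solution is unique, because $\sum_j\lambda_j\le1$ makes $m$ times the right side increasing. For constant $s$ the only nonzero eigenvalue is $\frac13$, and we recover \cite{BLR17}.

\section{Proof of Theorem~\ref{thm:main}}

We work with general sums of independent matrices. A \emph{model} $(D,B,n)$ consists of a deterministic symmetric $p\times p$ matrix $D$, a random matrix $B\succeq0$ with $\E(\Tr B)^2<\infty$, and an integer $n$. Let $B_1,B_2,\dots$ be independent copies of $B$, independent of $B$, and write
\[
\Sigma=n\E B,\qquad \mu[D,B,n]=\E\mu_{D+B_1+\dots+B_n}.
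\]
For deterministic $\Gamma\succeq0$ define
\[
\beta(\Gamma)=\E\big[(\Tr B_1\Gamma B_2\Gamma)^2\big]=\big\|\E\big[\Gamma^{1/2}B\Gamma^{1/2}\otimes\Gamma^{1/2}B\Gamma^{1/2}\big]\big\|_\F^2 .
\]
If $\Gamma\preceq\Gamma'$, then $\Gamma^{1/2}=O\,\Gamma'^{1/2}$ for some $O$ with $\|O\|\le1$. The second expression therefore shows that
\begin{equation}\label{eq:mono}
\Gamma\preceq c\,\Gamma'\quad\Longrightarrow\quad\beta(\Gamma)\le c^4\beta(\Gamma').
\end{equation}
This observation replaces concentration of quadratic forms.

For $Q\succeq0$ let $\varphi(Q)=\E\log\det(I+QB)$. This function is concave, with gradient
\[
\nabla\varphi(Q)=\E\big[B(I+QB)^{-1}\big]=\E\big[B^{1/2}(I+B^{1/2}QB^{1/2})^{-1}B^{1/2}\big].
\]
The gradient is decreasing in $Q$, lies between $0$ and $\E B$, and satisfies $\nabla\varphi(cQ)\succeq\nabla\varphi(Q)/c$ for $c\ge1$. The conjugate $\varphi^*(T)=\sup_{Q\succeq0}\{\varphi(Q)-\Tr QT\}$ is nonnegative, convex and lower semicontinuous. If $T=\nabla\varphi(Q)$, then $\varphi^*(T)=\varphi(Q)-\Tr QT$. For $W\succ0$ put
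\[
\Psi(W)=\inf_{T\succeq0}\big\{\log\det(W+nT)+n\varphi^*(T)\big\}.
\]

\begin{lemma}\label{lem:fix}
The equation $Q^{-1}=W+n\nabla\varphi(Q)$ has a unique solution $Q_W\succ0$. The infimum above is attained at $T=\nabla\varphi(Q_W)$, and $\Psi(W+sI)\le\Psi(W)+s\Tr Q_W$ whenever $W+sI\succ0$.
\end{lemma}
\begin{proof}
The objective is lower semicontinuous, coercive, and finite at $\E B$, so it has a minimizer $T$. Put $Q=(W+nT)^{-1}$ and $T'=\nabla\varphi(Q)$. By concavity, $\log\det(W+nT')\le\log\det(W+nT)+n\Tr Q(T'-T)$. Minimality of $T$ then gives
\[
\varphi^*(T)+\Tr QT\le\varphi^*(T')+\Tr QT'=\varphi(Q).
\]
So the interior point $Q$ attains the supremum defining $\varphi^*(T)$. Hence $T=\nabla\varphi(Q)$ and $Q$ is a solution. Using this $T$ in the definition of $\Psi(W+sI)$ gives the last claim.

Let $Q,Q'$ be two solutions and let $c$ be minimal with $Q\preceq cQ'$. If $c>1$, then $Q^{-1}\succeq W+n\nabla\varphi(Q')/c\succ Q'^{-1}/c$, contradicting minimality. So $Q\preceq Q'$, and $Q=Q'$ by symmetry.
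\end{proof}

We now compare $\Psi(W)$ with $F(W)=\E\log\det(W+B_1+\dots+B_n)$. For deterministic $T_1,\dots,T_n\succeq0$, set
\begin{equation}\label{eq:Gk}
G_k=\Big(W+\sum_{i<k}B_i+\sum_{i>k}T_i\Big)^{-1}.
\end{equation}
For $G,Q\succeq0$ and symmetric $\Delta$, define
\[
\Br(G,Q)=\varphi(Q)+\Tr[(G-Q)\nabla\varphi(Q)]-\varphi(G)\ge0,\qquad \|\Delta\|_B^2=\E_B\|B^{1/2}\Delta B^{1/2}\|_\F^2,
\]
where $\E_B$ integrates over $B$ only. The seminorm $\|\cdot\|_B$ is Hilbertian, and it is increasing on positive semidefinite matrices. Put $S=I+B^{1/2}QB^{1/2}$ and $S'=I+B^{1/2}GB^{1/2}$, and let $y_j>-1$ be the eigenvalues of $S^{-1/2}(S'-S)S^{-1/2}$. Then
\begin{equation}\label{eq:breg}
\Br(G,Q)=\E_B\sum_j\big(y_j-\log(1+y_j)\big).
\end{equation}

\begin{lemma}\label{lem:interp}
Let $W\succeq wI$ with $w>0$. With the choice $T_i=\nabla\varphi(Q_W)$ for all $i$ in \eqref{eq:Gk},
\[
\sum_{k=1}^n\E\Br(G_k,Q_W)-\frac{2+\log n}{w}\,\E\Tr B\ \le\ \Psi(W)-F(W)\ \le\ \Big(\frac{2n^3\beta(I)\,\E\Tr B}{w^5}\Big)^{1/2}.
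\]
\end{lemma}
\begin{proof}
For any choice of the $T_k$, replacing them one at a time by the $B_k$ gives
\begin{equation}\label{eq:tele}
F(W)-\log\det\Big(W+\sum_kT_k\Big)=\sum_k\E\big[\varphi(G_k)-\log\det(I+G_kT_k)\big].
\end{equation}

First take $T_k=T=\nabla\varphi(Q_W)$. Since $G_k^{-1}\succeq wI+(n-k)T$, the eigenvalues of $G_kT$ are at most $1/(n-k)$. Therefore
\[
\Tr G_kT-\log\det(I+G_kT)\le\frac{\Tr G_kT}{\max(1,n-k)}\le\frac{\E\Tr B}{w\max(1,n-k)} .
\]
Also $\varphi(G_k)-\Tr G_kT=\varphi^*(T)-\Br(G_k,Q_W)$. Summing over $k$ proves the left inequality.

For the right inequality, choose $T_n,T_{n-1},\dots,T_1$ in this order by $T_k=\nabla\varphi(\E G_k)$. This is possible because $G_k$ involves only $T_{k+1},\dots,T_n$. Since $\log\det(I+G_kT_k)\le\Tr G_kT_k$, identity \eqref{eq:tele} and the convexity of $\varphi^*$ give
\begin{align*}
F(W)&\ge\log\det\Big(W+\sum_kT_k\Big)+\sum_k\varphi^*(T_k)-\sum_k\E\Br(G_k,\E G_k)\\
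&\ge\Psi(W)-\sum_k\E\Br(G_k,\E G_k).
\end{align*}
To bound the last sum, let $G,Q\preceq I/w$ in \eqref{eq:breg}. Then $\E_B\sum_jy_j^2\le\|G-Q\|_B^2$ and
\[
\sum_j\frac{y_j^2}{1+y_j}=\Tr S^{-1}(S'-S)+\Tr S'^{-1}(S-S')\le\Tr(S'-I)+\Tr(S-I)\le\frac2w\Tr B .
\]
Since $y-\log(1+y)\le y^2/\sqrt{1+y}$ for $y>-1$, the Cauchy--Schwarz inequality yields
\[
\Br(G,Q)\le(2\E\Tr B/w)^{1/2}\|G-Q\|_B .
\]
Finally, let $G_k^{(i)}$ be defined like $G_k$ with $B_i$ omitted. Then $0\preceq G_k^{(i)}-G_k\preceq G_k^{(i)}B_iG_k^{(i)}$. The Frobenius norm of a positive semidefinite matrix is at most its trace, so the Efron--Stein inequality and \eqref{eq:mono} give
\[
\E\|G_k-\E G_k\|_B^2\le\sum_{i<k}\E\big[(\Tr BG_k^{(i)}B_iG_k^{(i)})^2\big]=\sum_{i<k}\E\beta(G_k^{(i)})\le\frac{n\beta(I)}{w^4}.\qedhere
\]
\end{proof}

The next lemma constructs the deterministic approximation as a limit of larger random matrices, so that it inherits their perturbation inequalities.

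\begin{lemma}\label{lem:nu}
Let $D\succeq-aI$. There is a unique probability measure $\nu=\nu[D,B,n]$ on $[-a,\infty)$ such that $\int(x+t)^{-1}d\nu=\frac1p\Tr Q_{D+tI}$ for $t>a$. It satisfies $\int\log(x+t)\,d\nu=\frac1p\Psi(D+tI)$ and has mean at most $\frac1p\Tr(D+\Sigma)$. Moreover, the following hold both for $\fm=\mu$ and for $\fm=\nu$, where we omit $n$ from the notation.
\begin{enumerate}[label=(\alph*)]
\item $\dd(\fm[D,B],\fm[D',B'])\le(\|D-D'\|_1+n\E\|B-B'\|_1)/p$.
\item If $P(D-D')P=P(B-B')P=0$ for a deterministic orthogonal projection $P$, then $\dd(\fm[D,B],\fm[D',B'])\le2(p-\rank P)/p$.
\item If $B=B'+B''$ with $B',B''\succeq0$, then $\dd(\fm[D,B],\fm[D+n\E B'',B'])\le(n\E\|B''\|_\F^2/p)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be uniform on the unit sphere of $\R^r$ and independent of $B$. Consider the model $(D\otimes I_r,\,B\otimes\theta\theta^\top,\,nr)$ in dimension $pr$, and let $\mu_r$ be its expected spectral distribution. Fix $t>a$ and put $W=D+tI$. Since $\E\theta\theta^\top=I_r/r$, the fixed point of the new model is $Q_W\otimes I_r$, and its value of $\Psi$ is $r\Psi(W)$. Its value of $\E\Tr B$ is unchanged, while $\beta(I)$ is multiplied by $\E\langle\theta_1,\theta_2\rangle^4\le3/r^2$. By Lemma~\ref{lem:interp},
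\[
\int\log(x+t)\,d\mu_r=\frac1p\Psi(D+tI)+O(r^{-1/2})\qquad(r\to\infty).
\]
The $\mu_r$ live on $[-a,\infty)$ and have mean $\frac1p\Tr(D+\Sigma)$. By Lemma~\ref{lem:tight} they converge weakly to a measure $\nu$ with the stated logarithmic integrals and bound on the mean. In particular $\Psi(D+tI)$ is differentiable in $t$, and by Lemma~\ref{lem:fix} its derivative is $\Tr Q_{D+tI}$. This gives the Stieltjes transform of $\nu$, which determines $\nu$.

For $\fm=\mu$, the three bounds follow from \eqref{eq:pert}. In (c) we use $\E\|\sum_i(B_i''-\E B'')\|_\F^2\le n\E\|B''\|_\F^2$. Their right sides are unchanged on passing to the enlarged models, with $P\otimes I_r$ in (b). Letting $r\to\infty$ proves them for $\fm=\nu$.
\end{proof}

We need one elementary inequality. If $\|V\|_1\le b$, then $\|V\|_\F^2\le b\|V\|\le b\|VV^\top\|_\F^{1/2}$. Since $x^2\le\eps x+x^4/\eps^2$ for $x\ge0$, it follows that for every $\eps>0$,
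\begin{equation}\label{eq:schatten}
\|V\|_\F^4\le\eps\|V\|_\F^2+\eps^{-2}b^4\|VV^\top\|_\F^2 .
\end{equation}

\begin{proposition}\label{prop:gen}
Consider a sequence of models with $n\to\infty$ and $\Tr\Sigma=O(p)$. Write $\mu=\mu[D,B,n]$ and $\nu=\nu[D,B,n]$.
\begin{enumerate}[label=(\roman*)]
\item If $D=-c\Sigma$ with $c\in[0,1]$ and $n^2\beta((I+\Sigma)^{-1})=o(p)$, then $\dd(\mu,\nu)\to0$.
\item Suppose that $p\asymp n$, $D\succeq0$, $\Tr D=O(p)$, and $\Tr B\le b$ almost surely for a constant $b$. If $\dd(\mu,\nu)\to0$, then $n\beta((I+D+\Sigma)^{-1})\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Fix $\ell>0$ and let $P$ be the spectral projection of $\Sigma$ on $[0,\ell]$. Its corank is at most $Cp/\ell$, so by Lemma~\ref{lem:nu}(b) passing to $(PDP,PBP,n)$ moves $\mu$ and $\nu$ by at most $C/\ell$. The new value of $\beta(I)$ is $\beta(P)$, which is at most $(1+\ell)^4\beta((I+\Sigma)^{-1})$ by \eqref{eq:mono}. For each $t>\ell$, Lemma~\ref{lem:interp} with $W=PDP+tI$ gives $\Psi(W)-F(W)=o(p)$ in the new model. Apply Lemma~\ref{lem:tight}, then let $\ell\to\infty$.

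(ii) Take $W=I+D$ and $w=1$. By Lemma~\ref{lem:tight}, $\Psi(W)-F(W)=o(n)$. By the left inequality of Lemma~\ref{lem:interp}, there is $k>n/2$ such that $G=G_k$ satisfies $\E\Br(G,Q_W)\to0$. In \eqref{eq:breg} we have $y_j\le b$, so $y_j-\log(1+y_j)\ge y_j^2/(2+2b)$, and we have $\|S\|\le1+b$. Hence
\begin{equation}\label{eq:var}
\E\|G-\E G\|_B^2\le\E\|G-Q_W\|_B^2\le2(1+b)^3\,\E\Br(G,Q_W)\to0 .
\end{equation}
We bound this variance from below. Let $G'=G_k^{(1)}$, $\bar G=\E G'$ and $\Delta=\E[G'-G|B_1]$. The identities
\[
G'-G=G'B_1^{1/2}(I+B_1^{1/2}G'B_1^{1/2})^{-1}B_1^{1/2}G'=GB_1G+GB_1G'B_1G
\]
show that $(1+b)^{-1}G'B_1G'\preceq G'-G\preceq(1+b)GB_1G$. Now $G'$ is independent of $B_1$, the matrices $B_1,\dots,B_{k-1}$ play symmetric roles in $G$, and their sum is at most $G^{-1}$. Therefore
\begin{equation}\label{eq:Delta}
\Delta\succeq\frac{\bar GB_1\bar G}{1+b},\qquad \E\Delta\preceq\frac{1+b}{k-1}\,\E G\preceq\frac Cn\bar G .
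\end{equation}
The terms $\E[G|B_i]-\E G$, $i<k$, are mutually orthogonal projections of $G-\E G$, and the first equals $\E\Delta-\Delta$. By Bessel's inequality,
\[
\E\|G-\E G\|_B^2\ge(k-1)\big(\E\|\Delta\|_B^2-\|\E\Delta\|_B^2\big).
\]
By \eqref{eq:Delta}, $\|\E\Delta\|_B^2=O(n^{-2})$. So \eqref{eq:var} and \eqref{eq:Delta} give $n\E\|VV^\top\|_\F^2\to0$, where $V=B^{1/2}\bar GB_1^{1/2}$.

The two bounds in \eqref{eq:Delta} also give $\bar G^{1/2}\Sigma\bar G^{1/2}\preceq CI$, so that $n\E\|V\|_\F^2=\Tr[(\Sigma\bar G)^2]/n=O(1)$. Since $\|V\|_1\le b$, inequality \eqref{eq:schatten} yields $n\beta(\bar G)=n\E\|V\|_\F^4\to0$. Finally, $\bar G\succeq(\E[G'^{-1}])^{-1}\succeq(I+D+\Sigma)^{-1}$ by operator convexity of the inverse, and \eqref{eq:mono} concludes.
\end{proof}

We return to Kendall's matrix. From now on $D=-K$ and $B_i=2H_i/n$, so that
\[
\Sigma=2K,\qquad\mu[D,B,n]=\E\mu_M,\qquad\nu[D,B,n]=\nu_n,\qquad n^2\beta(R)=16p\,\delta_n .
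\]
Since $(I+\Sigma)^{-1}\preceq R$, part (i) of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:gen}(i) and Lemma~\ref{lem:hajek}.

For part (ii), note that $\Tr H_1RH_2R$ is at most $p^2$ and has mean $\Tr[(KR)^2]\le p$. Thus $\delta_n\le p^2/n^2$, and by passing to subsequences we may assume $p\asymp n$. Then $\Tr B\le b$ for a constant $b$, and Lemma~\ref{lem:hajek} gives $\dd(\mu[D,B,n],\nu_n)\to0$. Proposition~\ref{prop:gen}(ii) does not apply directly, because $D$ is negative. We repair this by moving the small eigenvalues of $B$ into $D$.

Let $\eps=n^{-1/8}$ and let $\Pi_i$ be the spectral projection of $B_i$ on $(\eps,\infty)$. Put $B_i'=\Pi_iB_i$ and $B_i''=B_i-B_i'$, so that $n\E\|B''\|_\F^2\le2\eps p$. With $A=A_{12}$, define
\[
D'=\E\big[(I-\Pi_1-\Pi_2)AA^\top(I-\Pi_1-\Pi_2)\big],\qquad J=\E\big[\Pi_1AA^\top\Pi_2+\Pi_2AA^\top\Pi_1\big].
\]
Since $\E[AA^\top|X_i]=H_i$ commutes with $\Pi_i$ for $i=1,2$, expanding gives
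\[
D+n\E B''=K-2\E[\Pi_1H_1]=D'-J,\qquad 0\preceq D'\preceq2\E[(I-\Pi_1)H_1]+2\E[\Pi_2H_2]=2K .
\]
We claim that $J$ is negligible. Let $P$ be the spectral projection of $K$ on $[0,1/\eps]$, whose corank is at most $\eps p$. The matrix $\bar\Pi=\E\Pi_1$ satisfies $\bar\Pi\preceq2K/(\eps n)$. For symmetric $\Gamma=P\Gamma P$ with $\|\Gamma\|_\F=1$, the independence of $\Pi_1$ and $\Pi_2$ gives
\[
|\Tr\Gamma J|\le2p\,\big(\E\|\Pi_1\Gamma\Pi_2\|_\F^2\big)^{1/2}=2p\,\big(\Tr\bar\Pi\Gamma\bar\Pi\Gamma\big)^{1/2}\le2p\|P\bar\Pi P\|\le\frac{4p}{\eps^2n}.
\]
Hence $\|PJP\|_1\le\sqrt p\,\|PJP\|_\F=O(n^{3/4})$. Apply parts (c), (b) and (a) of Lemma~\ref{lem:nu} along the chain
\[
(D,B)\to(D'-J,B')\to(D'-PJP,B')\to(D',B').
\]
Both $\mu$ and $\nu$ move by $o(1)$, so Proposition~\ref{prop:gen}(ii) applies to $(D',B',n)$. Since $I+D'+n\E B'\preceq4(I+K)$, it gives $n\E[(\Tr B_1'RB_2'R)^2]\to0$ by \eqref{eq:mono}.

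It remains to restore $B''$. The difference
\[
\zeta=\Tr B_1RB_2R-\Tr B_1'RB_2'R=\Tr B_1''RB_2R+\Tr B_1'RB_2''R
\]
lies in $[0,2\eps b]$ and has mean at most $\E\Tr B_1RB_2R\le4p/n^2$. So $n\E\zeta^2\to0$, whence $n\beta(R)\to0$ and $\delta_n\to0$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:mp}}

The two modes of convergence are equivalent by Lemma~\ref{lem:hajek}. Put $\gamma_n=p/n$, so that $B=2\gamma_nh_1$. Note that $0\preceq h_1\preceq I$, $\Tr h_1=1$ and $p\,\E h_1=I$.

Assume \eqref{eq:three}. The third condition says that $\delta_n\to0$, so by Theorem~\ref{thm:main} it suffices to find the limit of $\nu_n$. Fix $t\ge3+5\gamma$ and let $m=\E(t+\frac23Y_\gamma+\frac13)^{-1}\le1/t$. Set
\[
\Delta=4\gamma_nm\,p\,\E\big[h_1^2(I+2\gamma_nmh_1)^{-1}\big]-\frac{4\gamma m/9}{1+2\gamma m/3}\,I .
\]
By \eqref{eq:mpeq}, $1/m=t+1-(4\gamma m/9)/(1+2\gamma m/3)$. Hence $mI$ solves the fixed point equation of the model $(\Delta-I,B,n)$ at this value of $t$. For large $n$ we have $\|\Delta\|\le1$. The first condition in \eqref{eq:three} and the Cauchy--Schwarz inequality give $\E\Tr[h_1^2|h_1-\frac13I|]\to0$. We may therefore replace $h_1$ by $\frac13I$ inside the inverse at a cost $o(p)$ in trace norm, and the second condition then gives $\|\Delta\|_1=o(p)$. By Lemma~\ref{lem:nu}(a), $\int(x+t)^{-1}d\nu_n\to m$. Lemma~\ref{lem:tight} identifies the limit of $\nu_n$.

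Conversely, assume that $\hat\mu$ converges to the law of $\frac23Y_\gamma+\frac13$. Then so does $\E\mu_M$. We have $M\succeq-I$ and $\Tr B\le b$ for a constant $b$. The Golden--Thompson inequality gives
\[
\E\Tr e^{\sum_iB_i}\le p\|\E e^B\|^n\le p(1+2e^b/n)^n\le Cp .
\]
So the moments $m_j=\frac1p\E\Tr[(M-I)^j]$ converge to the central moments of the limit. With $\lambda=2\gamma/3$ and $\kappa=\lambda^2/\gamma$, these are $\kappa$, $\lambda\kappa$ and $\lambda^2\kappa+2\kappa^2$ for $j=2,3,4$. In particular,
\begin{equation}\label{eq:comb}
m_4-2\lambda m_3+\lambda^2m_2-2m_2^2\to0 .
\end{equation}
A combination of this type is used for free Poisson approximation in \cite{NouPec13}.

Now expand the powers of $M-I=\sum_i(B_i-\frac2nI)$, a sum of independent centered matrices. Terms in which some index occurs only once vanish. Since $\Tr B\le b$ and $\|n\E B^2\|\le2b$, dropping the centering in the remaining terms changes $m_j$ by $O(1/n)$. Thus $m_j=\frac np\E\Tr B^j+o(1)$ for $j=2,3$, and
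\[
m_4=\frac np\E\Tr B^4+\frac2p\|n\E B^2\|_\F^2+\frac{n^2}p\E\Tr[(B_1B_2)^2]+o(1).
\]
Substituting in \eqref{eq:comb} and using $m_2\to\kappa$, we obtain
\[
\frac np\E\|B^2-\lambda B\|_\F^2+\frac2p\|n\E B^2-\kappa I\|_\F^2+\frac{n^2}p\E\Tr[(B_1B_2)^2]\to0 .
\]
All three terms are nonnegative, so each tends to zero. The first two give the first two conditions in \eqref{eq:three}. For the third, let $V=B_1^{1/2}B_2^{1/2}$. Then $\|VV^\top\|_\F^2=\Tr[(B_1B_2)^2]$, $\|V\|_1\le b$ and $n\E\|V\|_\F^2=4\gamma_n$. By \eqref{eq:schatten}, $n\E[(\Tr B_1B_2)^2]\to0$, which is the third condition.

\section{Proof of Theorem~\ref{thm:quad}}

The $p\times N$ matrices with columns $A_{ij}$ and $\bar A_{ij}$ differ by a matrix of rank at most $n$. So $\bar\ktau=\frac1N\sum_{i<j}\bar A_{ij}\bar A_{ij}^\top$ differs from $\ktau$ by a matrix of rank at most $2n=o(p)$. We show that the $\bar A_{ij}$ can be replaced by independent copies, that is,
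\begin{equation}\label{eq:dec}
\dd\big(\E\mu_{\bar\ktau},\ \mu[0,\bar A_{12}\bar A_{12}^\top/N,N]\big)\to0 .
\end{equation}
The theorem then follows from Lemma~\ref{lem:hajek} and both parts of Proposition~\ref{prop:gen}, applied to this model with $N$ summands. Indeed $|\bar A_{12}|^2\le9p$, $\Sigma=\bar K$, and $\beta(\Gamma)=N^{-4}\E\langle\bar A_{12},\Gamma\bar A_{34}\rangle^4$.

To prove \eqref{eq:dec} we use Lindeberg's replacement method. Let $\bar H_i=\E[\bar A_{ij}\bar A_{ij}^\top|X_i]$ and
\[
\eta=\E\|\bar H_1\|_\F^2=\E\langle\bar A_{12},\bar A_{13}\rangle^2=o(pn).
\]
Fix $t>0$. Replace the vectors $\bar A_{ij}$, one at a time, by copies $a_{ij}$ that are independent of each other and of the data, and follow the expected log-determinant of $tI+\bar\ktau$.

After relabeling, consider the step at which $\bar A_{12}$ is replaced. Let $G$ be the inverse of the current matrix without the term of the pair $\{1,2\}$. The expected log-determinant changes by
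\[
\E\log(1+a_{12}^\top Ga_{12}/N)-\E\log(1+\bar A_{12}^\top G\bar A_{12}/N).
\]
Let $G_\circ$ be the inverse obtained by also deleting all remaining terms built from $\bar A_{1j}$ or $\bar A_{2j}$. It is independent of $(X_1,X_2,a_{12})$, so the difference above vanishes if $G$ is replaced by $G_\circ$. Moreover,
\[
0\preceq G_\circ-G\preceq G_\circ(S_1+S_2)G_\circ,\qquad S_i=\frac1N\sum_{j\ge3}\bar A_{ij}\bar A_{ij}^\top,
\]
and $\E\|S_i\|_\F^2\le N^{-2}(81np^2+n^2\eta)=O(n)$. Neither $G_\circ$ nor $S_1$ involves $X_2$. Integrating over $X_2$ first gives
\[
\E\big[\bar A_{12}^\top G_\circ S_1G_\circ\bar A_{12}\big]=\E\Tr\bar H_1G_\circ S_1G_\circ\le t^{-2}\,\E\big[\|\bar H_1\|_\F\|S_1\|_\F\big]=O(\sqrt{\eta n}).
\]
The same bound holds for $S_2$ by symmetry, and for $a_{12}$ because $\|\bar K\|_\F^2\le\eta$. Each step therefore costs $O(\sqrt{\eta n}/N)$, and the $N$ steps together cost $O(\sqrt{\eta n})=o(p)$. Lemma~\ref{lem:tight} gives \eqref{eq:dec}.

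\section{Proofs of the Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
The difference $S_1-S_2$ of two independent copies of $S$ is rotation invariant. When it is nonzero, its direction is uniform, and multiplying this direction by an independent chi variable produces a standard Gaussian vector. So on an enlarged probability space $A_{12}=\chi\sign(Z)$, where $\chi=\1\{S_1\ne S_2\}$ and $Z$ is a Gaussian vector with $\mathcal N(0,1)$ coordinates, independent of $\chi$.

Fix $\eps\in(0,1)$ and a polynomial $\psi$, of degree $k$, whose squared distance to $\sign$ in $L^2(\mathcal N(0,1))$ is at most $\eps$. Put $a=\chi\psi(Z)$, entrywise, if $\E\chi>\eps$, and $a=0$ otherwise. Then $\E|a-A_{12}|^2\le\eps p$. By hypercontractivity, $\E\langle v,a\rangle^4\le C_\eps(\E\langle v,a\rangle^2)^2$ for all $v$, with $C_\eps=9^k/\eps$. By Minkowski's inequality, it follows that $\E(a^\top\Gamma a)^2\le C_\eps(\E a^\top\Gamma a)^2$ for all $\Gamma\succeq0$.

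Let $H_1'=\E[aa^\top|X_1]$, $K'=\E H_1'$ and $R'=(I+K')^{-1}$. Let $H_2'$ and $a'$ be independent copies of $H_1'$ and $a$. Jensen's inequality and the two bounds above give
\begin{align*}
\E\big[(\Tr H_1'R'H_2'R')^2\big]&\le\E\langle a,R'a'\rangle^4\le C_\eps\E(a^\top R'K'R'a)^2\\
&\le C_\eps^2\big(\Tr[(R'K')^2]\big)^2\le C_\eps^2p^2=o(pn^2).
\end{align*}
So Proposition~\ref{prop:gen}(i) applies to $(-K',2H_1'/n,n)$. Finally,
\[
\E\|H_1-H_1'\|_1\le\E\big[|a-A_{12}|(|a|+|A_{12}|)\big]\le3\sqrt\eps\,p .
\]
Lemma~\ref{lem:nu}(a) gives $\limsup\dd(\E\mu_M,\nu_n)\le18\sqrt\eps$. Let $\eps\to0$ and use Lemma~\ref{lem:hajek}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
The coordinates of $U_1$ are pairwise independent and uniform on $[-1,1]$. We have $K=I$, $\bar K=I/3$ and $H_1=U_1U_1^\top+\Lambda$, where $\Lambda$ is diagonal with entries $1-U_1(k)^2\in[0,1]$.

(a) By pairwise independence, $|U_1|^2/p\to\frac13$ in $L^2$. Since $\|\Lambda/p\|_\F\le p^{-1/2}$, the first condition in \eqref{eq:three} holds. Next,
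\[
p\,\E h_1^2-\tfrac19I=\E\big[(|U_1|^2/p-\tfrac13)U_1U_1^\top\big]+\Delta,\qquad\|\Delta\|_1\le3 .
\]
The left side has trace norm $o(p)$ and operator norm at most $1$, so the second condition holds. Finally, $0\le\Tr h_1h_2-\langle U_1,U_2\rangle^2/p^2\le2/p$. So the third condition is equivalent to $\E\langle U_1,U_2\rangle^4=o(p^3)$, and Theorem~\ref{thm:mp} applies.

(b) By Lemma~\ref{lem:nu}(c) with $B''=2\Lambda/n$, we may pass to the model $(I/3,\,2U_1U_1^\top/n,\,n)$. Its random part has rank at most $n$, and in the enlarged model of Lemma~\ref{lem:nu} it has rank at most $nr$. So both $\E\mu_M$ and $\nu_n$ converge to the point mass at $\frac13$ whenever $p\gg n$. Now use Lemma~\ref{lem:hajek}.

(c) Given $X_1$, the coordinates of $\bar A_{12}$ are centered and pairwise independent. So $\bar H_1$ is diagonal and $\eta=O(p)$, and Theorem~\ref{thm:quad} applies. It remains to find the limit of $\bar\nu_n$. Fix $t>1$, let $m=\E(t+\frac13Y_\gamma)^{-1}$, and put
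\[
\Delta=\E\Big[\bar A_{12}\bar A_{12}^\top\Big(\frac1{1+\gamma m/3}-\frac1{1+m|\bar A_{12}|^2/N}\Big)\Big].
\]
By \eqref{eq:mpeq}, $mI$ solves the fixed point equation of $(\Delta,\bar A_{12}\bar A_{12}^\top/N,N)$ at $t$. We have $\|\Delta\|\le\frac13$, and $\|\Delta\|_1=o(p)$ because $|\bar A_{12}|^2/p\to\frac13$ in $L^2$. Lemmas~\ref{lem:nu}(a) and~\ref{lem:tight} show that $\bar\nu_n$ converges to the law of $\frac13Y_\gamma$.

For the last assertions, let $a$ be $U_1$ or $\bar A_{12}$, and let $a'$ be an independent copy. Then
\[
\E\langle a,a'\rangle^4=\sum_{k_1,\dots,k_4}\big(\E[a(k_1)a(k_2)a(k_3)a(k_4)]\big)^2 .
\]
Under $4$-wise independence only $O(p^2)$ terms are nonzero.

For the counterexample, identify each index $k$ with the vector $(k^1,\dots,k^d)\in\mathbb F_2^d$ of binary digits of $k-1$. Let $\oplus$ be digitwise addition modulo $2$ on $[0,1]$, let $\xi_0,\dots,\xi_d$ be independent and uniform on $[0,1]$, and put
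\[
X_1(k)=\xi_0\oplus k^1\xi_1\oplus\dots\oplus k^d\xi_d .
\]
Any three distinct points of $\mathbb F_2^d$ are affinely independent, so the coordinates are uniform and $3$-wise independent. There are at least $cp^3$ quadruples of distinct indices with sum zero, where $c>0$ is absolute and $p$ is large. For each of them, the fourth coordinate of $X_1$ is the $\oplus$-sum of the other three. The corresponding expectation then equals the sum of the fourth powers of the Walsh coefficients of $2x-1$ if $a=U_1$, and of $\sign(x-y)-2(x-y)$ if $a=\bar A_{12}$. Both sums are positive constants, so both conditions fail.
\end{proof}

We end with the two sharpness claims made in the introduction. For standard Gaussian data with $p/N\to\gamma$, the measure $\hat\mu$ converges to the law of $\frac13Y_\gamma$, while $\nu_n$ converges to a point mass by the proof of (b). So Corollary~\ref{cor:ell} does not extend to $p\asymp n^2$. For the $3$-wise independent example with $n\ll p\ll n^2$, both $\hat\mu$ and $\nu_n$ converge to the point mass at $\frac13$, although $\delta_n\ge\E\langle U_1,U_2\rangle^4/(16pn^2)\to\infty$. So Theorem~\ref{thm:main}(ii) does not extend to that range.

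\appendix
\section{The Mar\v{c}enko-Pastur law and standard tools}

The law of $Y_\gamma$ has density $(2\pi\gamma x)^{-1}\sqrt{(\gamma_+-x)(x-\gamma_-)}$ on $[\gamma_-,\gamma_+]$, where $\gamma_\pm=(1\pm\sqrt\gamma)^2$, and an atom of mass $(1-1/\gamma)_+$ at $0$. Its mean is $1$, and its central moments of orders $2,3,4$ are $\gamma$, $\gamma^2$ and $\gamma^3+2\gamma^2$. For $\sigma,t>0$, the number $m=\E(t+\sigma Y_\gamma)^{-1}$ satisfies \cite[Chapter~3]{BaiSil10}
\begin{equation}\label{eq:mpeq}
\frac1m=t+\frac{\sigma}{1+\gamma\sigma m}.
\end{equation}

For probability measures with distribution functions $F_\mu$ and $F_\nu$, define
\[
\dd(\mu,\nu)=\sup\Big\{\int g\,(F_\mu-F_\nu)\,dx:\ \sup|g|\le1,\ \int|g|\,dx\le1\Big\}.
\]
This distance is jointly convex, and the definition of $L$ gives $L^2\le\dd\le3L$. It is bounded by both the Kolmogorov and the $1$-Wasserstein distance. The rank inequality \cite[Theorem~A.43]{BaiSil10} and Lidskii's inequality therefore give, for symmetric $p\times p$ matrices,
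\begin{equation}\label{eq:pert}
\dd(\mu_M,\mu_{M'})\le\frac1p\min\big\{\rank(M-M'),\ \|M-M'\|_1,\ \sqrt p\,\|M-M'\|_\F\big\}.
\end{equation}

\begin{lemma}\label{lem:tight}
Let $\mu_n,\mu_n'$ be probability measures on a fixed half-line $[-a,\infty)$, with bounded means. They are tight. Let $f_t(x)$ denote either $\log(x+t)$ or $(x+t)^{-1}$. If $\dd(\mu_n,\mu_n')\to0$, then $\int f_t\,d(\mu_n-\mu_n')\to0$ for every $t>a$. Conversely, if the latter holds for all large $t$, then $\dd(\mu_n,\mu_n')\to0$.
\end{lemma}
\begin{proof}
The bound on the means gives tightness and the uniform integrability of $f_t$. Pass to weakly convergent subsequences. A measure on $[-a,\infty)$ is determined by its Stieltjes transform on an interval, hence also by its logarithmic integrals.
\end{proof}

We also used the following classical inequalities.
\begin{itemize}
\item \emph{Efron--Stein} \cite[Chapter~3]{BLM13}. Let $f$ be a square-integrable function of independent variables with values in a Euclidean space, and let $f_i$ not depend on the $i$th variable. Then $\E|f-\E f|^2\le\sum_i\E|f-f_i|^2$.
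\item \emph{McDiarmid} \cite[Theorem~6.2]{BLM13}. If a real function $f$ of $n$ independent variables changes by at most $c$ when one variable changes, then $\p(|f-\E f|>x)\le2e^{-2x^2/(nc^2)}$.
\item \emph{Hypercontractivity} \cite[Theorem~5.10]{Jan97}. A polynomial $f$ of degree $k$ in jointly Gaussian variables satisfies $\E f^4\le9^k(\E f^2)^2$.
\item \emph{Golden--Thompson} \cite[Chapter~IX]{Bha97}. For symmetric $V,V'$, one has $\Tr e^{V+V'}\le\Tr(e^Ve^{V'})$.
\end{itemize}

\end{document}
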